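\documentclass{article}
\usepackage{amsmath,amssymb}

\def\kon{\wedge}
\def\str{\rightarrow}
\def\two{\mathbf{2}}
\def\aA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\Alg{\mathrm{Alg}}
\def\CMon{\mathrm{CMon}}
\def\Fun{\mathrm{Fun}}
\def\pr{\mathrm{pr}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\prop}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\qed{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Coherent Medial Commutativity and\\ Iterated Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent It is proved that the medial law
$(x\kon y)\kon(z\kon w)=(x\kon z)\kon(y\kon w)$, made coherent, suffices to
describe infinite loop spaces. The coherent law consists of one map
$P_n\times X^{2^n}\str X$ for each $n$, where $P_n$ is the permutohedron, and
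of one equation for the facets of $P_n$. Neither associativity nor
commutativity is assumed. In the presence of a unit these maps generate an
$E_\infty$ operad, and when their arguments are restricted by a bound $k$ on
changes of sign they generate an $E_k$ operad. This carries the medial
description of symmetric monoidal categories, due to Do\v sen and Petri\'c, to
all dimensions, and also to braided categories. In the absence of a unit, a
nonempty CW complex has the homotopy type of an infinite loop space if and only
if it has such maps for a product whose translations are homotopy equivalences.
This is a homotopical form of the theorem of Toyoda, Murdoch and Bruck on medial
quasigroups. The structures of this kind with an idempotent base point are
classified: they are the local systems of connective spectra on
$\Omega(S^2\vee S^2)$.
\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} ({\it 2020}):
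55P48, 55P47, 18M75, 18M15, 18N70, 20N05}

\vspace{.5ex}

\noindent{\small{\it Keywords}: medial law, coherence, permutohedron, little
cubes, iterated loop spaces, braided monoidal categories, quasigroups}

\section{Introduction}

Our aim is to prove that medial commutativity, carried through all dimensions,
accounts for the whole structure of an iterated loop space. Do\v sen and
Petri\'c showed in \cite{DP07} that symmetric monoidal categories can be defined
without associativity or commutativity arrows. It is enough to have a
biendofunctor $\kon$, a unit object $\top$, and involutive natural isomorphisms
\[
c^m_{A,B,C,D}:(A\kon B)\kon(C\kon D)\str(A\kon C)\kon(B\kon D),
\]
subject to some equations for $\top$ and to one hexagon, called $(\psi c^m)$.
The arrows $c^m$ say that $\kon$ preserves $\kon$, and the hexagon says that
$\kon$ preserves $c^m$. They left the braided case for later, and they found
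coherence without the unit to be much more complicated.

For a space or a higher category one can go on, and ask that $\kon$ preserve the
hexagon, and so forth. The $n$-th step is a map
\[
m_n:P_n\times X^{2^n}\str X,
\]
where $P_n$ is the permutohedron of dimension $n-1$. The $n!$ vertices of $P_n$
are the ways of multiplying out a $2\times\cdots\times2$ array one direction at
a time. On each facet, $m_n$ is required to be a composite of two earlier maps.
We call such a sequence of maps a \emph{medial structure} (Section~2).

In Sections 3 and 4 we prove that medial structures with a unit are the algebras
of an $E_\infty$ operad. The same maps serve for every finite $k$ too. One only
restricts their domain, by asking that the difference of any two places in
$\{0,1\}^n$ not occupied by the unit change sign fewer than $k$ times. The
resulting operad is equivalent to the operad of little $k$-cubes (Theorem~1). So
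a single map in each dimension does for all $k$ what Stasheff's associahedra
\cite{St63} do for $k=1$. In Section~5 we deduce a recognition theorem for
$k$-fold loop spaces in which, as in Stasheff's, the structure is found on the
given space itself (Theorem~2). In Section~6 we return to categories and settle
the braided case: it is obtained by assuming $(\psi c^m)$ only when $\top$
stands at one of two particular places (Theorem~3).

In the last section we drop the unit. Toyoda \cite{To41}, Murdoch \cite{Mu41}
and Bruck \cite{Br44} proved that every medial quasigroup is an abelian group
with the product $\alpha x+\beta y+c$, for commuting automorphisms $\alpha$ and
$\beta$. We prove the corresponding result for spaces, with infinite loop spaces
in place of abelian groups (Theorem~4). Thus the equation for the facets,
together with the invertibility of translations, already characterizes infinite
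loop spaces. When there is an idempotent base point we obtain an equivalence of
$\infty$-categories, in which the pair of commuting automorphisms has become a
local system on $\Omega(S^2\vee S^2)$ (Theorem~5).

Iterated loop spaces were first recognized through actions of the little cubes
(see \cite{BV73} and \cite{Ma72}). The closest earlier extension of Stasheff's
theorem that we know is Batanin's \cite{Ba07}, where for each $k$ the coherence
conditions are given by cells of compactified configuration spaces, indexed by
all pruned trees of height $k$. Interchange between several \emph{different}
multiplications is studied in \cite{JS93} (Section~5) and \cite{BFSV03}, where
they are assumed associative, and by Schlank and Yanovski \cite{SY19}. The
theorem of \cite{SY19} implies that $n$ interchanging unital multiplications
generate an $(n-2)$-connected operad. It leads one to expect our result for
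$k=\infty$, but it does not bear on finite $k$ or on structures without a unit.

Arrays of size $2\times\cdots\times2$, normalized on the facets of the cube, go
back to the cubical complex of Eilenberg and Mac Lane \cite{EM51}, and
permutohedra entered loop space theory with Milgram \cite{Mi66}. Our count of
changes of sign is modelled on Smith's filtration \cite{Sm89}, and the
comparison with little cubes follows Berger's method \cite{Be97}. The
contraction at the centre of the proof is a continuous version of the
transformation $\psi^M$ of \cite{DP07} (Section~2).

We assume that the reader knows topological operads, and for some of the
consequences the language of $\infty$-categories (see \cite{HTT} and \cite{HA}).
Spaces are compactly generated and weakly Hausdorff. A \emph{cell complex} is
built by attaching cells in some order, not necessarily that of dimension.
Operads are indexed by finite sets. An operad with a single constant has
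\emph{restriction} maps $\theta\mapsto\theta|S$, from arity $R$ to arity
$S\subseteq R$, which put the constant at the inputs outside $S$. We write
$\two$ for $\{0,1\}$, and $\cS$ for the $\infty$-category of spaces.

\section{Medial structures}

For a finite set $I$, let $P_I$ be the closure in $[-\infty,\infty]^{I\times I}$
of the set of all families of differences $t_{ij}=t_i-t_j$ of real numbers. A
point of $P_I$ amounts to an ordered partition of $I$ into nonempty
\emph{blocks}, together with real numbers $t_i$ given up to a translation of
each block. We have $t_{ij}=-\infty$ when the block of $i$ precedes that of $j$.
The space $P_\emptyset$ is a point.

Let $g(y)=1/(1+e^{-y})$, an increasing homeomorphism from $[-\infty,\infty]$ to
$[0,1]$. For nonempty $I$, the moment map
$t\mapsto(\sum_{j\neq i}g(t_{ij}))_{i\in I}$ is a homeomorphism from $P_I$ onto
the permutohedron of dimension $|I|-1$. It sends the points with a given ordered
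partition onto an open face (see \cite{Fu93}, Section 4.2). The \emph{interior}
points are those with one block.

For $J\subseteq I$ we have the restriction $t|J\in P_J$, which is interior if
$t$ is interior and $J$ is nonempty. For disjoint $A$ and $B$ we have the
concatenation $s\cdot t\in P_{A\cup B}$ of $s\in P_A$ and $t\in P_B$, in which
the blocks of $s$ come first. Concatenation is associative and commutes with
restriction. The facets of $P_I$ are the sets $P_A\cdot P_B$, where $I$ is the
disjoint union of nonempty sets $A$ and $B$.

From now on the sets $I$ are linearly ordered, and we identify them along order
isomorphisms. So we may write $n$ instead of $I$ when $|I|=n$. The order of $I$
has nothing to do with the order of blocks. We call the elements of $I$
\emph{coordinates} and those of $\two^I$ \emph{places}.

A \emph{medial structure} on a space $X$ is a sequence of maps
$m_I:P_I\times X^{\two^I}\str X$, with $m_\emptyset$ the identity, such that
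whenever $I$ is the disjoint union of $A$ and $B$,
\begin{equation}\tag{$\psi m$}
m_I(s\cdot t;x)=m_A\bigl(s;(m_B(t;x_a))_{a\in\two^A}\bigr).
\end{equation}
Here $s\in P_A$, $t\in P_B$, and $x_a\in X^{\two^B}$ is the part of $x$ at the
places that extend $a$. The sets $A$ and $B$ need not be intervals. A space with
a medial structure is a \emph{medial space}.

We write $x\kon y$ for $m_1(x,y)$. The map $m_2$ is a homotopy from
$(x_{00}\kon x_{01})\kon(x_{10}\kon x_{11})$ to
$(x_{00}\kon x_{10})\kon(x_{01}\kon x_{11})$, and so it plays the part of $c^m$.
The map $m_3$ fills the hexagon $(\psi c^m)$.

Let now $X$ have a base point $e$. The \emph{support} of $x\in X^{\two^I}$ is
the set of places where $x$ is not $e$. The unit equation is
\begin{equation}\tag{$m\top$}
m_I(t;x)=m_{I-i}(t|(I-i);x'),
\end{equation}
for $x$ supported in a facet $\{a: a_i=\varepsilon\}$ of the cube $\two^I$, and
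$x'$ the part of $x$ on that facet. For $|I|=1$ it says that
$x\kon e=x=e\kon x$. It implies that $m_I(t;e,\ldots,e)=e$.

The \emph{word} from a place $a$ to a different place $b$ is the list of the
signs of the nonzero differences $b_i-a_i$, in the order of $I$. A \emph{run} of
a word is a maximal segment of equal signs. For $1\leq k\leq\infty$, a set of
places is \emph{$k$-admissible} when every word between two of its elements has
at most $k$ runs. For example, the 1-admissible sets are the chains, and a
subset of $\two^3$ is 2-admissible unless it contains both $010$ and $101$.
Admissibility passes to subsets, and to images and fibres of the projections
$\two^I\str\two^A$.

Let $X[I]$ be the space of those $x\in X^{\two^I}$ whose support is
$k$-admissible. A \emph{unital medial structure of order $k$} on $X$ is a
sequence of maps $m_I:P_I\times X[I]\str X$, with $m_\emptyset$ the identity,
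that satisfy $(\psi m)$ and $(m\top)$.

\section{The medial operads}

A \emph{code} on a finite set $R$ is an injection $u:R\str\two^I$. Its
\emph{length} is $|I|$, and it is $k$-admissible when its image is. For
$A\subseteq I$ we write $u_A$ for the composite of $u$ with the projection to
$\two^A$, and $u/A$ for the induced code on the set of nonempty fibres of $u_A$.
A code is \emph{reduced} when none of its coordinates $u_i$ is constant.

We consider finite rooted trees with the set of leaves $R$. The \emph{inputs} of
an inner vertex are the vertices immediately above it. A \emph{labelled tree}
has at every inner vertex $v$ a label $(u_v,t_v)$, where $u_v$ is a code on the
inputs of $v$ with a nonempty set of coordinates $I_v$, and $t_v$ is an interior
point of $P_{I_v}$. To \emph{reduce} a labelled tree is to erase the vertices
with a single input, to delete the constant coordinates from the remaining
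codes, and to restrict the points $t_v$ accordingly.

Let $M(R)$ be the set of labelled trees in which all codes are reduced. For a
singleton $R$ it contains only the tree with no inner vertex, and we let
$M(\emptyset)$ be a point. Composition is grafting. The restriction $\theta|S$
is obtained by removing the leaves outside $S$ and the vertices left without
leaves, and then reducing. Restriction is functorial and commutes with grafting,
so $M$ is an operad in sets.

A code $u$ on $R$ and an arbitrary point $t\in P_I$ determine an element
$\tr{u,t}$ of $M(R)$ as follows. Let $A_1,\ldots,A_p$ be the blocks of $t$. Form
the tree whose vertices of level $j$, for $0\leq j\leq p$, are the nonempty
fibres of $u_{A_1\cup\ldots\cup A_j}$. Label a vertex of level $j-1$ by the code
that $u_{A_j}$ induces on its inputs and by $t|A_j$. Then reduce. For empty $R$
we take the constant.

The \emph{shape} $T$ of an element of $M(R)$ is what remains when the points
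$t_v$ are forgotten. Let $P_T=\prod_vP_{I_v}$, and let $\chi_T:P_T\str M(R)$
send $(t_v)$ to the composite along $T$ of the elements $\tr{u_v,t_v}$. This is
a bijection from the interior of $P_T$ to the set of elements of shape $T$.

\prop{Proposition 1}{{\rm(a)} If $s\in P_A$ and $t\in P_B$, then
$\tr{u,s\cdot t}$ is the composite of $\tr{u/A,s}$ with the elements
$\tr{u_B|C,t}$, where $C$ ranges over the nonempty fibres of $u_A$.

{\rm(b)} If the coordinates of $u$ outside $J$ are constant, then
$\tr{u,t}=\tr{u_J,t|J}$.

{\rm(c)} For $S\subseteq R$ we have $\tr{u,t}|S=\tr{u|S,t}$.

{\rm(d)} Every $\chi_T$ is the restriction of some $\tr{u,-}$ to a face of
$P_I$.}

\dkz Before reduction, the tree of $s\cdot t$ is the tree of $s$ with the trees
of $t$ grafted on it, which gives (a). Deleting a constant coordinate changes
this tree only by something that reduction removes, which gives (b). The tree
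for $u|S$ is obtained from the tree for $u$ by removing the leaves outside $S$
and the vertices left without leaves, which gives (c).

For (d), list the inner vertices of $T$ so that each precedes those above it.
Let $I$ be the ordered disjoint union of the sets $I_v$. A coordinate in $I_v$
is a function on the leaves above $v$, and we extend it by $0$ to the other
leaves. This defines a code $u$ on $R$. By (a) and (b), the value of $\tr{u,-}$
at the concatenation of the points $t_v$ is $\chi_T((t_v))$.\qed

We give $M(R)$ the finest topology for which all $\chi_T$ are continuous. By (b)
and (d), the maps $\tr{u,-}$ together form a quotient map
$\coprod_uP_I\str M(R)$. Grafting is continuous because it corresponds to
products of the polytopes $P_T$, and restriction is continuous by (c).

Consider the facet of $P_T$ where $t_v\in P_A\cdot P_B$. By (a) and (b), on this
facet $\chi_T$ is a continuous map to some $P_{T'}$ followed by $\chi_{T'}$. In
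$T'$ the vertex $v$ is replaced by one vertex of length at most $|A|$, and by
vertices of length at most $|B|$ with disjoint sets of leaves. Let the
\emph{weight} of $T$ be $\sum_v3^{|I_v|}\ell_v$, where $\ell_v$ is the number of
leaves above $v$. Then $T'$ has smaller weight than $T$, and there are finitely
many shapes of each weight. So $M(R)$ is a cell complex, with one cell $P_T$ for
each shape, attached in the order of weight. The lexicographic order of the
codes gives each shape a linear order on $R$. Hence the permutations of $R$ act
freely on the cells.

Let $M^k_n$ consist of the trees whose codes are all $k$-admissible and of
length at most $n$, and let $M^k=M^k_\infty$. These are suboperads and
subcomplexes of $M=M^\infty$.

\prop{Proposition 2}{An action of $M^k_n$ on $X$ with constant $e$ is the same
as a sequence of maps $m_I:P_I\times X[I]\str X$, for $|I|\leq n$, with
$m_\emptyset$ the identity, that satisfy $(\psi m)$ and $(m\top)$.}

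\dkz Suppose an action is given. For $x$ supported in a $k$-admissible set $S$,
let $m_I(t;x)$ be the value of $\tr{\iota,t}$ at $x|S$, where $\iota$ is the
inclusion of $S$ in $\two^I$. By (c) this does not depend on $S$. It is
continuous on each of the finitely many closed sets $P_I\times X^S$. The two
equations follow from (a) and (b).

Conversely, let a label $(u,t)$ act by putting its arguments at the places given
by $u$, putting $e$ at the other places, and applying $m_I(t;-)$. Let labelled
trees act by composition. By $(m\top)$, reduction does not change the action,
and so restriction is respected. By $(\psi m)$, the element $\tr{u,t}$ then acts
through $m_I(t;-)$ for every $t\in P_I$, interior or not. Hence the action is
continuous on every $P_T$. The two constructions are inverse to each other.\qed

The same argument applies to maps into any operad. If the constant is
disregarded, it shows that $M^k_n$ arises from $M^k_{n-1}$ by freely attaching a
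cell $P_n$ for each reduced $k$-admissible code of length $n$. So $M^k$ without
its constant is a cofibrant operad.

\section{Coherence for medial structures}

We recall Berger's complete graph operad $K$. An element $\gamma$ of $K(R)$
consists of a linear order on $R$ and a positive integer $\gamma(r,r')$ for
every unordered pair of distinct elements of $R$. We have $\gamma\leq\gamma'$
when for every pair either $\gamma(r,r')<\gamma'(r,r')$, or these numbers are
equal and the two orders agree on the pair. In a composite, a pair that lies in
one of the inner factors takes its number and order from that factor, and any
other pair takes them from the outer factor. This makes $K$ an operad in posets.
Let $K^k$ be the suboperad where all numbers are at most $k$. We use Berger's
theorem that, for finite $k$, the realization $|K^k|$ is joined to the operad of
little $k$-cubes by a chain of weak equivalences of operads (see \cite{Be97},
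and \cite{BeM22} for a detailed account).

Let $r$ and $r'$ be distinct leaves of $\theta\in M(R)$, and let $v$ be the
vertex where their paths to the root meet. The \emph{word of $\theta$ from $r$
to $r'$} is the word between the places that $u_v$ assigns to the two inputs
concerned. We define $\kappa(\theta)\in K(R)$ by letting its number at $(r,r')$
be the number of runs of this word, and by putting $r$ before $r'$ when the word
begins with $+$. Grafting and restriction do not alter words. So $\kappa$ is a
map of operads in sets, and $M^k=\kappa^{-1}(K^k)$.

The element $\kappa(\theta)$ depends only on the shape of $\theta$. In passing
from $T$ to the shape $T'$ of a facet, every word is replaced by a nonempty
subword. A subword has at most as many runs, and if it has equally many, then it
begins with the same sign. Hence $\kappa(T')\leq\kappa(T)$, and
\[
M_\gamma=\{\theta\in M(R):\kappa(\theta)\leq\gamma\}
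\]
is a subcomplex of $M(R)$.

The next proposition is the main step. In its proof we add a coordinate that
separates one leaf from all the others, and move this coordinate from the last
block to the first.

\prop{Proposition 3}{Every $M_\gamma$ is contractible.}

\dkz We proceed by induction on $|R|$. The claim is clear for $|R|\leq1$. Let
$|R|\geq2$, and let $z$ be the first element of $R$ in the order of $\gamma$. We
will construct a homotopy, within $M_\gamma$, from the identity to the map
\[
\theta\mapsto z\kon(\theta|(R-z)).
\]
This map factors through $M_{\gamma|(R-z)}$, and $z\kon-$ sends the latter space
into $M_\gamma$. So the proposition will follow.

For a code $u:R\str\two^I$, let $I^+$ be $I$ with a new least element $0$. Let
$u^+$ extend $u$ by the coordinate $u_0$ that is $0$ at $z$ and $1$ elsewhere.
For $r\neq z$ let $D(r)=\{i\in I:u_i(r)\neq u_i(z)\}$, and define a continuous
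function on $P_{I^+}$ by
\[
h(\tilde t\,)=\sum_{r\neq z}g\Bigl(\min_{i\in D(r)}\tilde t_{i0}\Bigr).
\]
Writing $0$ also for the point of $P_{\{0\}}$, we have by Proposition~1
\[
\begin{array}{ll}
h(t\cdot0)=0, & \tr{u^+,t\cdot0}=\tr{u,t},\\[.5ex]
h(0\cdot t)=|R|-1,\quad & \tr{u^+,0\cdot t}=z\kon(\tr{u,t}|(R-z)).
\end{array}
\]
The points of $P_{I^+}$ that restrict to $t$ form an arc from $t\cdot0$ to
$0\cdot t$, along which $0$ passes through the blocks of $t$ one after another.
Hence
\[
P_{I^+}\str P_I\times[0,|R|-1],\qquad
\tilde t\mapsto(\tilde t|I,h(\tilde t\,)),
\]
is a continuous surjection of compact Hausdorff spaces, and so a quotient map.

We claim that $\tr{u^+,\tilde t\,}$ depends only on $\theta=\tr{u,\tilde t|I}$
and on $h(\tilde t\,)$. Let $v_1,\ldots,v_q$ be the inner vertices of $\theta$
on the path from the root to $z$. Let $\theta_j$ be the subtree with root $v_j$,
and $R_j$ its set of leaves. Let $\theta_{q+1}$ be the leaf $z$, and
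$R_{q+1}=\{z\}$.

Let the block of $\tilde t$ that contains $0$ be $\{0\}\cup B$, and let $A$ be
the union of the earlier blocks. The fibre of $u_A$ that contains $z$ is one of
the sets $R_j$. On the other fibres $u_0$ is constant. So, by (a) and (b), the
tree $\tr{u^+,\tilde t\,}$ is $\theta$ with $\theta_j$ replaced by another tree
$\theta'$. The leaves outside $R_j$ contribute $0$ to $h(\tilde t\,)$. There are
two cases.

\vspace{1ex}

(i) All the coordinates in $B$ are constant on $R_j$. Then $\theta'$ is
$z\kon(\theta_j|(R_j-z))$, or just $z$ if $j=q+1$. Every leaf in $R_j-z$
contributes $1$, and so $h(\tilde t\,)=|R_j|-1$.

\vspace{1ex}

(ii) The set $J$ of the coordinates in $B$ that are not constant on $R_j$ is
nonempty. Then the label of $v_j$ has the coordinates $J$ and the point
$\tilde t|J$. Fix real numbers $(t_i)_{i\in J}$ that represent this point, and
let $y$ be the position of $0$ relative to them. The tree $\theta'$ is obtained
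from $\theta_j$ by three changes. The input $\theta_{j+1}$ of $v_j$ is replaced
by the two inputs $z$ and $\theta_{j+1}|(R_{j+1}-z)$, both with the old code,
the second being omitted if $j=q$. The coordinate $u_0$ is added to the code of
$v_j$. The position $y$ is added to its point. Moreover,
\[
h(\tilde t\,)=|R_{j+1}|-1+\sum_{r\in R_j-R_{j+1}}g(c_r-y),
\]
where $c_r$ is the least $t_i$ with $i\in J\cap D(r)$. The numbers $c_r$ are
determined by the label of $v_j$. So $h(\tilde t\,)$ is a strictly decreasing
function of $y$, and its values lie strictly between $|R_{j+1}|-1$ and
$|R_j|-1$.

\vspace{1ex}

Thus $\theta$ and $h(\tilde t\,)$ determine which case occurs, the index $j$,
and in the second case the position $y$. They therefore determine $\theta'$,
which proves the claim. The composite
\[
\coprod_uP_{I^+}\str\coprod_uP_I\times[0,|R|-1]\str M(R)\times[0,|R|-1]
\]
is a quotient map. So the formula
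$\Phi(\theta,h(\tilde t\,))=\tr{u^+,\tilde t\,}$ defines a continuous homotopy
$\Phi$ on $M(R)$, with the required ends.

It remains to check that $\Phi$ preserves $M_\gamma$. By (b) and (c) it does not
change the restriction to $R-z$, so the words between leaves other than $z$ stay
the same. By (i) and (ii), the word $w$ from $z$ to $r$ stays the same, or
becomes $+$, or becomes $+w$. The words $+$ and $+w$ put $z$ before $r$, as
$\gamma$ does. So it is enough to see that $+w$ has at most $\gamma(z,r)$ runs.
If $w$ begins with $+$, no run is added. If $w$ begins with $-$, then
$\kappa(\theta)$ and $\gamma$ order $z$ and $r$ differently, and so $w$ has
fewer than $\gamma(z,r)$ runs.\qed

\prop{Theorem 1}{For $1\leq k\leq\infty$, the operad $M^k$, whose algebras are
the unital medial structures of order $k$, is joined to the operad of little
$k$-cubes by a chain of weak equivalences.}

\dkz Every finite subcomplex of $M(R)$ lies in some $M_\gamma$, so $M(R)$ is
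weakly contractible. For $k=\infty$, the two projections from the product of $M$
with the little cubes operad give the chain.

Let $k$ be finite. Write $K^k_{\geq\gamma}$ for the poset of the elements of
$K^k(R)$ that are at least $\gamma$, and let
\[
H(R)=\{(y,\theta)\in|K^k(R)|\times M^k(R):y\in|K^k_{\geq\kappa(\theta)}|\}.
\]
Since $\kappa$ is a map of operads and composition in $K$ is monotone, $H$ is a
suboperad of $|K^k|\times M^k$.

Over a simplex $\Delta$ of $|K^k(R)|$ with least vertex $\gamma$, the space
$H(R)$ is built by attaching $\Delta\times M_\gamma$ along
$\partial\Delta\times M_\gamma$. By Proposition~3 and the gluing lemma, the
first projection is a weak equivalence. Over a cell $P_T$ of $M^k(R)$, the space
$H(R)$ is built by attaching $|K^k_{\geq\kappa(T)}|\times P_T$ along
$|K^k_{\geq\kappa(T)}|\times\partial P_T$. The first factor is a cone, so the
second projection is a weak equivalence too. We conclude by Berger's
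theorem.\qed

\prop{Corollary}{For $d\geq0$, the inclusion of $M^k_{d+2}$ in $M^k$ is an
equivalence on $d$-truncations. For $k=\infty$, the number $d+2$ cannot be
lowered.}

\dkz A cell outside $M^k_{d+2}$ has a vertex of length at least $d+3$, and so
its dimension is at least $d+2$. On the other hand, $M^\infty_{d+1}(\two)$ is a
finite complex of dimension $d$ with a free involution on its cells. Its Euler
characteristic is even, so it is not $d$-connected.\qed

Hence $M^k_{d+2}$ has the same algebras as the little $k$-cubes in every
symmetric monoidal $\infty$-category whose mapping spaces are $d$-types (see
\cite{SY19}, Section~3). This covers weak $d$-categories. A word of length $d+2$
has at most $d+2$ runs, so $M^k_{d+2}$ is the same operad for all $k\geq d+2$.
This is the well-known stabilization range of Baez and Dolan \cite{BD95}.

\section{Iterated loop spaces}

We need two known results. The first is rectification. Suppose the spaces of an
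operad $O$ are cell complexes, the symmetric groups act freely on the cells, and
the identity is a 0-cell. Then inverting the weak equivalences between
$O$-algebras yields the $\infty$-category $\Alg_O(\cS)$ of algebras for the
associated $\infty$-operad (see \cite{BM07}, Section~4, and \cite{PS18},
Section~7). The second is that the $E_k$-spaces whose components form a group
are, up to equivalence, the $k$-fold loop spaces (see \cite{Ma72}, and
\cite{HA}, Section 5.2.6).

\prop{Theorem 2}{Let $X$ be a CW complex with a vertex $e$, and let
$1\leq k\leq\infty$. Then $(X,e)$ has the weak homotopy type of a $k$-fold loop
space if and only if it has a unital medial structure of order $k$ that makes
$\pi_0X$ a group.}

\dkz From right to left we apply Theorem~1 and the two results above. For the
other direction, they give an $M^k$-algebra $Y$, whose components form a group,
and a based weak equivalence $X\str Y$. Factor this map as a relative cell
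complex $X\subseteq Z$ followed by a trivial Serre fibration $q:Z\str Y$. We
will move the structure first to $Z$, and then to $X$.

Let $D_n(Z)$ be the subcomplex of $P_n\times Z[n]$ made of the pairs $(t,x)$
such that $t$ is on the boundary or $x$ is supported in a facet of the cube.
Suppose $m_j$ is given on $Z$ for $j<n$. Then $(\psi m)$ and $(m\top)$ prescribe
$m_n$ on $D_n(Z)$, and require nothing else of it. The prescriptions are
consistent. Indeed, for $(t,x)\in D_n(Z)$ and $\iota$ the inclusion of the
support of $x$, the element $\tr{\iota,t}$ lies in $M^k_{n-1}$, and by
Propositions 1 and 2 each prescription is the value of this element at $x$.

We can now define $m_n$ on $Z$ inductively, by lifting the corresponding map for
$Y$ along $q$, relative to $D_n(Z)$. This makes $q$ a homomorphism.

Next we construct a continuous family of structures $m^\tau$ on $Z$, for
$0\leq\tau\leq1$, such that $m^0=m$ and $m^1$ preserves $X$. If this has been
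done below $n$, then the homotopy $m^\tau_n$ is prescribed on $D_n(Z)$, and at
time $1$ it sends $D_n(X)$ into $X$. The inclusion $X\subseteq Z$ is a weak
equivalence. So the homotopy on $D_n(X)$ extends to a homotopy on
$P_n\times X[n]$ that begins with $m_n$ and ends in $X$. The homotopy extension
property then extends it from $D_n(Z)\cup(P_n\times X[n])$ to $P_n\times Z[n]$.
The restriction of $m^1$ to $X$ is the required structure.\qed

\section{Braided and symmetric monoidal categories}

Let the category $\aA$ have a biendofunctor $\kon$, an object $\top$, and
natural isomorphisms $A\kon\top\str A$ and $\top\kon A\str A$ that agree for
$A=\top$. After replacing $\kon$ by an isomorphic functor we may suppose that
these are identities. Let $c^m$ be a natural isomorphism as in Section~1, such
that $c^m_{A,B,C,D}$ is the identity whenever one of the pairs $(A,B)$, $(C,D)$,
$(A,C)$ and $(B,D)$ is $(\top,\top)$. We do not suppose that $c^m$ is
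involutive. As in \cite{DP07}, put
\[
b_{A,B,C}=c^m_{A,\top,B,C},\qquad c_{A,B}=c^m_{\top,A,B,\top}.
\]

The equation $(\psi c^m)$ is
\[
c^m\circ(c^m\kon c^m)\circ c^m=(c^m\kon c^m)\circ c^m\circ(c^m\kon c^m).
\]
Its source is the product of eight objects, standing at the places
$000,\ldots,111$ from left to right. Its two sides are the two halves of the
boundary of $P_3$. They pass through the orders $123$, $213$, $231$, $321$ and
$123$, $132$, $312$, $321$ of the coordinates, the outermost coordinate being
written first.

\prop{Theorem 3}{The following two conditions are equivalent.

{\rm(1)} The equation $(\psi c^m)$ holds whenever $\top$ stands at the place
$010$ or at the place $101$.

{\rm(2)} The arrows $b$ and $c$ make $\aA$ a braided monoidal category, in which
$c^m_{A,B,C,D}$ is the canonical arrow that braids $B$ past $C$.

\noindent Every braided monoidal category arises in this way. It is symmetric if
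and only if $(\psi c^m)$ holds without restriction.}

\dkz Assume (1). A 0-cell of $M^2(R)$ is a bracketed arrangement of $R$, and it
defines a functor $\aA^R\str\aA$. A 1-cell has one vertex of length $2$, and it
defines a natural isomorphism, which is an instance of $c^m$ in a context.

The 2-cells are of two kinds. A square has two vertices of length $2$, and its
boundary commutes by naturality and bifunctoriality. A hexagon has one vertex of
length $3$, whose code omits $010$ or $101$. Its sides are mapped to points, to
1-cells, or to diagonals of squares. A side mapped to a point corresponds to an
identity, by our supposition about $\top$. So its boundary is an instance of
(1). The cells of dimension at most $2$ form a subcomplex, and the other cells
do not affect the fundamental groupoid. By Proposition~3, every closed edge path
that lies in some $M_\gamma$, with $\gamma\in K^2(R)$, therefore defines an
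identity.

The words of the edge $b$ consist of the sign $+$ only, and the word of
$c_{A,B}$ from $A$ to $B$ is $+-$. Let $\gamma$ have the alphabetical order.
Then each equation in the following table is a closed edge path in $M_\gamma$,
where $\gamma$ is $2$ on the pairs listed and $1$ on all other pairs.
\begin{center}
\begin{tabular}{ll}
the pentagon & none\\
the unit equation $b_{A,\top,C}=\mathbf{1}$ & none\\
the hexagon for $c_{A\kon B,C}$ & $AC$, $BC$\\
the hexagon for $c_{A,B\kon C}$ & $AB$, $AC$\\
the expression of $c^m_{A,B,C,D}$ by $b$ and $c_{B,C}$ & $BC$
\end{tabular}
\end{center}
This proves (2). If $(\psi c^m)$ always holds, the same argument applies to
$M^3$. The path $c_{B,A}\circ c_{A,B}$ lies in $M_\gamma$ for $\gamma(A,B)=3$,
and so $\aA$ is symmetric.

Conversely, take a braided monoidal category and define $c^m$ as in (2). Two
parallel canonical arrows are equal when they have the same underlying braid
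(see \cite{JS93}, Section~2). This gives our supposition about $\top$, and shows
that $b$ and $c$ are recovered from $c^m$.

Both sides of $(\psi c^m)$ are positive braids with the same permutation. At any
stage, the relative position of two strands is decided by the outermost
coordinate in which their places differ. Along either side, this coordinate can
only increase. So the two strands cross fewer times than their word has runs. If
$010$ or $101$ carries $\top$, no two strands cross twice. A positive braid with
this property is determined by its permutation, and (1) follows. In a symmetric
monoidal category only the permutation matters, so $(\psi c^m)$ always
holds.\qed

\section{Medial structures without the unit}

We now assume only $(\psi m)$, with $m_I$ defined on all of
$P_I\times X^{\two^I}$. The \emph{translations} of $X$ are the maps $x\kon-$ and
$-\kon x$. A \emph{based} medial space has a base point $e$ such that
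$m_I(t;e,\ldots,e)=e$; such a point is idempotent, but it need not be a unit. We
show first that $\kon$ is, up to coherent homotopy, a homomorphism.

\prop{Proposition 4}{For every medial space $X$ there is a medial space $X'$,
with homomorphisms $\pi:X'\str X\times X$ and $\rho:X'\str X$, such that $\pi$
is a homotopy equivalence and $\rho$ is homotopic to $\kon\circ\pi$. These data
are functorial in $X$, and they are based if $X$ is.}

\dkz Let $I^+$ be as in the proof of Proposition~3. The function
$\sum_{i\in I}g(\tilde t_{0i})$ increases strictly from $0$ to $|I|$ along each
fibre of $P_{I^+}\str P_I$. So it gives a homeomorphism
$P_{I^+}\cong P_I\times[0,|I|]$. Write $t^\tau$ for the point corresponding to
$(t,\tau)$. Then $t^0=0\cdot t$ and $t^{|I|}=t\cdot0$, and for $s\in P_A$ and
$t\in P_B$ we have
\begin{equation}\tag{$*$}
(s\cdot t)^\tau=
\begin{cases}
s^\tau\cdot t&\text{if }\tau\leq|A|,\\
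s\cdot t^{\tau-|A|}&\text{if }\tau\geq|A|.
\end{cases}
\end{equation}

Let $X'$ be the space of triples $(x,y,\omega)$, where $\omega:[0,\infty]\str X$
is a path with $\omega(0)=x\kon y$. Let $\pi$ give $(x,y)$, and let $\rho$ give
$\omega(\infty)$. For an array $(x,y,\omega)$ of such triples, indexed by
$\two^I$, put $m_I(t;(x,y,\omega))=(m_I(t;x),m_I(t;y),\bar\omega)$, where
\[
\bar\omega(\tau)=
\begin{cases}
m_{I^+}(t^\tau;x,y)&\text{if }\tau\leq|I|,\\
m_I(t;\omega(\tau-|I|))&\text{if }\tau\geq|I|.
\end{cases}
\]
In the first line $x$ and $y$ occupy the facets $a_0=0$ and $a_0=1$ of
$\two^{I^+}$. By $(\psi m)$ the two lines agree for $\tau=|I|$, and
$\bar\omega(0)=m_I(t;x)\kon m_I(t;y)$.

On the right-hand side of $(\psi m)$ for $X'$, the path is given on the
intervals $[0,|A|]$, $[|A|,|I|]$ and $[|I|,\infty]$ respectively by
\[
m_{I^+}(s^\tau\cdot t;x,y),\qquad
m_{I^+}(s\cdot t^{\tau-|A|};x,y),\qquad
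m_I(s\cdot t;\omega(\tau-|I|)).
\]
By $(*)$ this is the path on the left-hand side. The other assertions are
immediate from the definition.\qed

After weak equivalences are inverted, $\rho\pi^{-1}$ is therefore a natural
morphism $X\times X\str X$ of medial spaces, and we denote it again by $\kon$.

The next proposition is a standard form of the argument of Eckmann and Hilton
\cite{EH62}. We write $\CMon(\cD)$ for the $\infty$-category of
$E_\infty$-monoids in $\cD$, and $i_1$ and $i_2$ for the inclusions of the
factors in a product of pointed objects.

\prop{Proposition 5}{Let $\cD$ be a pointed $\infty$-category with finite
products. Suppose there is a natural transformation $\nu:Y\times Y\str Y$ such
that $\nu i_1$ and $\nu i_2$ are equivalences. Then finite products in $\cD$ are
coproducts, and the forgetful functor $\CMon(\cD)\str\cD$ is an equivalence.}

\dkz After composing $\nu$ with the product of the two inverses, we may suppose
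that $\nu i_1$ and $\nu i_2$ are naturally homotopic to the identity. Consider
the maps $f\mapsto(fi_1,fi_2)$ and $(f_1,f_2)\mapsto\nu(f_1\times f_2)$ between
$\mathrm{Map}(Y\times Z,W)$ and $\mathrm{Map}(Y,W)\times\mathrm{Map}(Z,W)$. One
composite is clearly homotopic to the identity. By naturality, the other is
composition with $\nu_{Y\times Z}(i_1\times i_2)$. This morphism is homotopic to
the identity, by naturality with respect to the two projections. The last
assertion follows from the first by \cite{GGN15} (Proposition 2.3).\qed

The passage to a slice in the next proof is borrowed from the theory of
naturally Mal'cev categories (see \cite{Jo89}).

\prop{Theorem 4}{A nonempty CW complex $X$ has the weak homotopy type of an
infinite loop space if and only if it has a medial structure whose translations
are homotopy equivalences. Given such a structure and any point $e$, there is an
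infinite loop structure on $X$ with zero $e$ for which
\[
x\kon y\simeq\alpha x+\beta y+c,
\]
where $c=e\kon e$, and $\alpha$ and $\beta$ are infinite loop self-equivalences
of $X$ that commute up to homotopy as maps of spaces.}

\dkz An infinite loop space has such a structure by Theorem~2. For the converse,
let $\cN$ be the $\infty$-category obtained from medial spaces by inverting the
weak equivalences. Medial spaces form a category of fibrant objects, whose
fibrations, pullbacks and path objects are those of the underlying spaces. So
$\cN$ has finite limits, and the forgetful functor to $\cS$ preserves them (see
\cite{Ci19}, Section 7.5).

Let $\cQ$ be the full subcategory of $\cN$ on the objects $Y$ for which the
natural endomorphisms $(\pr_1,\kon)$ and $(\kon,\pr_2)$ of $Y\times Y$ are
equivalences. It is closed under finite limits. It contains $X$, because for $X$
these endomorphisms are represented by spans of weak equivalences
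$X\times X\leftarrow X'\str X\times X$. Their inverses give natural left and
right divisions on $\cQ$, which satisfy the equations of quasigroups up to
natural homotopy. Hence
\[
p(x,w,y)=(x/(w\backslash w))\kon(w\backslash y)
\]
is a natural transformation on $\cQ$ with $p(x,w,w)\simeq x$ and
$p(w,w,y)\simeq y$.

Let $\cD$ be the $\infty$-category of pointed objects of the slice $\cQ_{/X}$.
Its objects are retraction diagrams, with $s:X\str Y$, $q:Y\str X$ and
$qs\simeq\mathrm{id}$. We apply $p$ to the three morphisms $\pr_1$, $sq\,\pr_1$
and $\pr_2$ from $Y\times_XY$ to $Y$. The result is a morphism of retraction
diagrams, natural in $Y$, whose component at the base $X$ is $p(x,x,x)$. One
fixed homotopy from $p(x,x,x)$ to the identity of $X$ makes it a natural
transformation $\nu$ on $\cD$. The morphisms of $\cQ$ that underlie $\nu i_1$
and $\nu i_2$ are $p(y,sqy,sqy)$ and $p(sqy,sqy,y)$, and these are equivalences.
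So Proposition~5 applies to $\cD$.

Taking the fibre of the underlying spaces over $e$ is a functor $\cD\str\cS$
that preserves finite products. It sends the object $Y_0=X\times X$, with the
first projection and the diagonal, to $X$. Thus $X$ is an $E_\infty$-monoid with
zero $e$.

A morphism $\varphi:X^{1+r}\str X$ of $\cQ$ with $\varphi(w,\ldots,w)\simeq w$
defines a morphism $Y_0^r\str Y_0$ of $\cD$. Since products in $\cD$ are
coproducts, we obtain
\[
\varphi(e,x_1,\ldots,x_r)\simeq\lambda_1x_1+\ldots+\lambda_rx_r
\]
for some $E_\infty$-endomorphisms $\lambda_i$ of $X$. In particular,
$p(x,w,y)\simeq\lambda_1x+\lambda_2w+\lambda_3y$. The two equations for $p$ show
that $\lambda_1$ and $\lambda_3$ are homotopic to the identity, and that
$w+\lambda_2w\simeq e$. So $\pi_0X$ is a group, $X$ is an infinite loop space,
and $p(x,w,y)\simeq x-w+y$.

Finally, take $\varphi(w,x,y)=p(x\kon y,w\kon w,w)$. This gives
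$(x\kon y)-c\simeq\alpha x+\beta y$. The maps $\alpha$ and $\beta$ are
equivalences because the translations are. The homotopy $m_2$, with $e$ at all
places except $01$, gives $\alpha\beta\simeq\beta\alpha$.\qed

For discrete $X$ this is the theorem of Toyoda, Murdoch and Bruck. In the based
case we can say exactly what the commutation of $\alpha$ and $\beta$ amounts to,
and we need only the translations by $e$. Let $\cT$ be the $\infty$-category,
obtained by inverting weak equivalences, of the based medial spaces in which
$\alpha=-\kon e$ and $\beta=e\kon-$ are weak equivalences.

\prop{Theorem 5}{There is an equivalence, compatible with underlying spaces,
\[
\cT\simeq\Fun\bigl(\Omega(S^2\vee S^2),\CMon(\cS)\bigr).
\]
Under it $\alpha$ and $\beta$ are the monodromies along the two generating
loops, and $x\kon y\simeq\alpha x+\beta y$. The based medial spaces in which all
translations are weak equivalences correspond to the local systems of connective
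spectra on $\Omega(S^2\vee S^2)$.}

\dkz We repeat the construction of Section~3 with all labelled trees, and with
no reduction. This gives an operad $N$ with a single constant. Parts (a) and (c)
of Proposition~1 hold as before, the same weight makes $N(R)$ a cell complex,
and the permutations of $R$ act freely on its cells. The proof of Proposition~2
shows that the $N$-algebras are the based medial spaces. By rectification, $\cT$
is a full subcategory of $\Alg_N(\cS)$. It is pointed and closed under finite
products.

By Proposition~4 the product $\kon$ is a natural transformation on $\cT$. Its
restrictions along $i_1$ and $i_2$ have the underlying maps $\alpha$ and
$\beta$. So $\cT\simeq\CMon(\cT)$ by Proposition~5. The latter is a full
subcategory of
\[
\CMon(\Alg_N(\cS))\simeq\Alg_N(\CMon(\cS)).
\]
(Both sides consist of the functors of two variables that satisfy the two Segal
conditions; see \cite{HA}, Proposition 2.4.1.7.)

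Finite products in $\CMon(\cS)$ are coproducts. For an operad with a single
constant, an algebra with respect to coproducts is the same as an action of the
monoid of unary operations (see \cite{HA}, Proposition 2.4.3.9). Let $G$ be this
monoid for $N$. Then $\cT$ is the $\infty$-category of the actions of $G$ on
$E_\infty$-monoids in which $\alpha$ and $\beta$ act invertibly, and $x\kon y$
is the sum of $\alpha x$ and $\beta y$. Since $\alpha$ and $\beta$ generate
$\pi_0G$, we obtain $\cT\simeq\Fun(BG,\CMon(\cS))$.

It remains to find $BG$. A code on a singleton is just a place $a\in\two^I$. So
$G$ is presented by maps $m_a:P_I\str G$, with the relations
$m_a(s\cdot t)=m_{a|A}(s)\,m_{a|B}(t)$. This is Milgram's permutohedral monoid
\cite{Mi66} on two generators, and its classifying space can be found as
follows.

Let $Z$ be the simplicial set made of one cube $(\Delta^1)^I$ for each
$a\in\two^I$, where both facets transverse to a coordinate $i$ are identified
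with the cube of $a|(I-i)$. Its realization is the James construction on
$S^1\vee S^1$, which is equivalent to $\Omega(S^2\vee S^2)$ by \cite{Ja55}.

Let $\mathfrak C$ be the left adjoint of the coherent nerve. The objects of
$\mathfrak C((\Delta^1)^I)$ are the subsets of $I$. The mapping space from $A$
to $A'\supseteq A$ is the nerve of the poset of ordered partitions of $A'-A$,
and composition is concatenation. This nerve is the barycentric subdivision of
$P_{A'-A}$. We can choose homeomorphisms with the spaces $P_I$ that respect
concatenation, by induction on $|I|$, coning off the boundary at each step.
Since $\mathfrak C$ preserves colimits, the realization of $\mathfrak CZ$ is a
monoid with the presentation of $G$, up to the order of multiplication. By
\cite{HTT} (Theorem 2.2.5.1), $Z$ and $\mathfrak CZ$ present the same
$\infty$-category, and so they have the same classifying space. Hence
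$BG\simeq\Omega(S^2\vee S^2)$.

Finally, since $x\kon y\simeq\alpha x+\beta y$, all translations are weak
equivalences exactly when $\pi_0X$ is a group. The $E_\infty$-monoids with this
property are the connective spectra.\qed

So the unit equation is not needed to produce associativity and commutativity.
Once the translations are invertible, both come, in all dimensions, from
$(\psi m)$ alone.

\end{document}
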